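\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Noise Requirements for Erasing Entanglement Without a Catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement can be quantified by the rate of local unitary noise that makes many copies of a state nearly separable. When an unlimited separable catalyst is supplied, this rate is known to be the regularized relative entropy of entanglement. This work shows that the original, catalyst-free problem of Groisman, Popescu and Winter has a different answer. We construct a state that is interconvertible with one Bell pair, yet needs strictly more than one bit of noise per copy, whether the noise is counted by the number of unitaries or by the entropy it adds. Catalysts are therefore necessary, and the catalyst-free cost is neither convex nor monotone under local operations and classical communication.
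\end{abstract}

\section{Introduction}

How much noise does it take to destroy entanglement? Do equally entangled states need equal amounts?

Groisman, Popescu and Winter \cite{GPW} made the first question precise. Alice and Bob hold many copies of a state $\rho$. They apply local unitaries selected by a common random index, and then the index is forgotten. If the result must be close to a product state, the least rate of the index is the quantum mutual information. If it only has to be close to a separable state, the least rate is a natural candidate for a measure of entanglement. For a Bell pair it is one bit. For general mixed states, \cite{GPW} bounded the rate in terms of the entropy that the noise adds, and left its value open.

The regularized relative entropy of entanglement $E_R^\infty$ was suggested as the answer in \cite{Horodecki}. Berta and Majenz \cite{BM} and, independently, Anshu, Hsieh and Jain \cite{AHJ} proved this for a modified problem, in which the parties also hold a separable state of their choice, called a \emph{catalyst}. Their scheme uses convex splitting \cite{ADJ} to hide the given state among many separable ones. Berta and Majenz remarked that the catalyst seems to be necessary. To our knowledge, however, $E_R^\infty$ has remained the best lower bound for the original problem, and no state was known to need more.

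This work shows that the catalyst is necessary. Our state consists of one Bell pair and two classical labels, one held by each party. The labels together specify the local subspaces in which the pair is stored, but neither label does so alone. A party who tries to dephase the pair must act without knowing where it is, and thereby adds extra entropy.

The intuition goes back to the work of Koashi and Imoto \cite{KI} on operations that leave a family of states undisturbed. Wakakuwa, Soeda and Murao \cite{WSM} used it to find the cost of turning a pure state into a Markov state by noise on one system. Our problem has two further difficulties. The parties act in coordination on all copies at once, so they can relabel, permute and scramble them. Also, the output is only required to be close to separable, which rules out a direct use of entanglement witnesses with exponentially small values. We meet the first difficulty with a rigidity theorem for the labels, and the second by bounding the fidelity directly.

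\section{Preliminaries and Problem Definition}

\subsection{Notation}

Logarithms are base two, $h_2$ is the binary entropy, and $S$ is the von Neumann entropy. The fidelity is $F(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1$. LOCC stands for local operations and classical communication. The distillable entanglement and the entanglement cost satisfy $E_D\le E_R^\infty\le E_C$ \cite{HHHH}.

The operator norm is $\|M\|$ and the Hilbert--Schmidt norm is $\|M\|_2$. For a $d\times d$ matrix, $|M|\triangleq\|M\|_2/\sqrt d$, and $\dist$ refers to this normalized norm. Let $\cW_w$ be the span of the $n$-qubit Pauli strings that act on at most $w$ qubits. By Cauchy--Schwarz,
\begin{equation}\label{flat}
\|M\|^2\le(\dim\cW_w)\,|M|^2\qquad\text{for }M\in\cW_w .
\end{equation}
If $w=o(n)$, then $\dim\cW_w=2^{o(n)}$.

A sequence $\zeta=\zeta_n\in(0,1]$ is \emph{slow} if $\log(1/\zeta)=o(n)$. Products and fixed positive powers of slow sequences are slow. A sequence of subsets is \emph{dense} if its relative size is slow.

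\subsection{Problem Specific Definitions}

\begin{definition}
An $(N,n)$ \emph{noise map} consists of probabilities $p_j$ and isometries $U_j:A^n\to\tilde A$ and $V_j:B^n\to\tilde B$, for $j=1,\dots,N$, where $\tilde A$ and $\tilde B$ have any finite dimension. Its \emph{output} is
$$\sigma=\sum_{j=1}^N p_j\,(U_j\otimes V_j)\,\rho^{\otimes n}\,(U_j\otimes V_j)^\dagger .$$
\end{definition}

The maps of \cite{GPW} are the unitary ones. Allowing isometries only strengthens our lower bounds, and our upper bounds use unitaries.

\begin{definition}
A sequence of noise maps \emph{disentangles} $\rho$ if the trace distance from its outputs to the set of separable states tends to zero.
\end{definition}

\begin{definition}
The \emph{erasure cost} $E_{\rm er}(\rho)$ and the \emph{entropy cost} $E_{\rm ent}(\rho)$ are the infima, over disentangling sequences, of
$$\liminf_{n\to\infty}\frac1n\log N\qquad\text{and}\qquad\liminf_{n\to\infty}\frac1n\big[S(\sigma)-nS(\rho)\big],$$
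respectively.
\end{definition}

Mixing $N$ states adds at most $\log N$ to the entropy, so $E_{\rm ent}\le E_{\rm er}$.

\section{Main Result}

\begin{theorem}\label{main}
There are a state $\rho$ on $\C^{256}\otimes\C^{48}$ with
$$E_D(\rho)=E_R^\infty(\rho)=E_C(\rho)=1$$
and a constant $\delta>0$ with the following property. For all large $n$, the output $\sigma$ of every $(N,n)$ noise map with $N\le2^{(1+\delta)n}$ satisfies
\begin{equation}\label{strong}
F(\sigma,\tau)\le2^{-\delta n}\qquad\text{for every separable }\tau .
\end{equation}
Furthermore,
\begin{equation}\label{rates}
1+\delta\le E_{\rm ent}(\rho)\le E_{\rm er}(\rho)\le2 .
\end{equation}
\end{theorem}

\section{Observations and Examples}

The theorem limits catalysts as well. Appending a pure product state is a local isometry. Hence, if the catalyst is a mixture of $2^{nR_0}$ pure product states, the noise rate $R$ must satisfy $R+R_0\ge1+\delta$. By Carath\'eodory's theorem, a separable catalyst on $o(n)$ qubits has $R_0=0$, so it cannot achieve $E_R^\infty$. Also, the state $\rho^{\otimes k}$ has $E_{\rm er}-E_C\ge k\delta$, so the gap is unbounded. The proof does not give a numerical value of $\delta$, and we do not determine $E_{\rm er}(\rho)$ exactly.

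\subsection{The State}

Let $\cX=\{\pm1\}^6$ and $\cY=\{1,\dots,6\}\times\{\pm1\}$. Join $x$ to $y$ when $y=(i,x_i)$ for some $i$. This bipartite graph has degrees $6$ and $32$, and its edge set $\cE$ has $384$ elements.

Assign a unit vector $u_\ell\in\mathbb R^4$ to each edge $\ell$ so that:
\begin{itemize}
\item[(a)] at each $x\in\cX$, the vectors sum to zero, span $\mathbb R^4$, and are pairwise non-parallel;
\item[(b)] the numbers $u_\ell\cdot u_{\ell'}$, over all unordered pairs of distinct edges with a common end in $\cX$, are distinct.
\end{itemize}
Choose vectors $v_\ell$ in the same way, with $\cY$ in place of $\cX$.

Such vectors exist. At a vertex of degree $q\ge6$, the vectors $(\cos t,\sin t,\cos2t,\sin2t)/\sqrt2$, with $t$ running over the multiples of $2\pi/q$, satisfy (a). Suppose two pairs have the same inner product. Slightly move a vector that belongs only to the first pair, so as to change that inner product. Restore the zero sum by moving two vectors at the same vertex that belong to neither pair. This is possible because $(u,u')\mapsto u+u'$ is a submersion at non-parallel unit vectors. Finitely many sufficiently small moves give (b).

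Let $\Gamma_1,\dots,\Gamma_4$ be anticommuting Hermitian unitaries on $\C^4$. They generate the full matrix algebra. Choose isometries $K_\ell,L_\ell:\C^2\to\C^4$ with
$$K_\ell K_\ell^\dagger=P_\ell\triangleq\tfrac12(I+u_\ell\cdot\Gamma),\qquad L_\ell L_\ell^\dagger=\tfrac12(I+v_\ell\cdot\Gamma).$$
Alice's space is $\C^{\cX}\otimes\C^4$ and Bob's is $\C^{\cY}\otimes\C^4$. We identify a bipartite vector with its matrix of coefficients. The state $\rho$ is the uniform mixture of the orthonormal vectors
$$\psi_\ell=2^{-1/2}\,|x\rangle\langle y|\otimes K_\ell L_\ell^\dagger,\qquad\ell=(x,y)\in\cE .$$

With a common random edge, the parties can make $\rho$ from one Bell pair. By exchanging $x$ and $y$, they can recover the pair. Thus $E_D=E_R^\infty=E_C=1$. If Alice dephases her factor $\C^4$, the state becomes separable, which proves the upper bound in (\ref{rates}).

A Bell pair, and likewise each $\psi_\ell$, is disentangled by one bit of noise. Theorem \ref{main} therefore shows that $E_{\rm er}$ and $E_{\rm ent}$ are not convex, and that they can increase under LOCC.

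\subsection{Noise on One Side}

When only Alice applies noise, a shorter argument gives a much larger gap. This example is not used later.

Start with $k$ Bell pairs. Bob selects one at random and measures each of his other qubits in a random choice of two mutually unbiased bases. He keeps his choices and outcomes in a classical register. The resulting state has $E_D=E_C=1$. We claim that Alice alone needs noise at rate at least $k/4$.

Take $n$ copies, and dilate Alice's noise to an environment $E$ of dimension $N$. Split Bob's original $kn$ qubits at random into groups $B_1,\dots,B_k$, each containing one qubit from each copy. Let $M_t$ be the outcomes of measuring $B_t$, and condition throughout on the splitting and the bases. Put $R_t=(E,B_{<t},M_{>t})$.

For complementary measurements $M,\bar M$ on $n$ qubits $B$, the uncertainty relation \cite{BCCRR} states that $S(M|R)+S(\bar M|R)\ge n+S(B|R)$. Averaging over the bases gives $I(M_t;R_t)\le\frac12I(B_t;R_t)$. The groups are independent, so a telescoping sum yields
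$$2\log N\ge I(E;B_1\cdots B_k)\ge\sum_t\big[I(B_t;R_t)-I(M_t;R_t)\big]\ge\frac k2\,I(B_1;EM_{>1}).$$
The last step uses data processing and symmetry. Given $M_{>1}$, the state on $\tilde AB_1E$ is pure, so $S(B_1|\tilde AM_{>1})=I(B_1;EM_{>1})-n$. For a disentangling sequence this conditional entropy is at least $-o(n)$, by continuity \cite{AF}. The claim follows.

\section{Proof of Converse}\label{converse}

Suppose (\ref{strong}) fails for every $\delta>0$. Then along a sequence of block lengths there are noise maps and separable states $\tau$ for which $F(\sigma,\tau)$ is slow and
$$\nu\triangleq\max\{1,N/\kappa\}=2^{o(n)},\qquad\kappa\triangleq2^n .$$
We show that $F(\sigma,\tau)$ eventually lies below every slow sequence, which is a contradiction.

For $\ell\in\cE^n$, write $K_\ell$ and $L_\ell$ for the tensor products, and let $d$ be the Hamming distance on $\cE^n$. A string $x\in\cX^n$ consists of $n$ \emph{blocks} of six signs. A \emph{symmetry} $\gamma$ permutes the blocks and applies a signed permutation within each block. It acts on $\cX^n$, $\cY^n$ and $\cE^n$. The corresponding permutation of tensor factors is denoted $\Pi_\gamma$.

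\subsection{Estimates for the Subspaces}

The lemmas stated for $K$ also hold for $L$, with $\cY$ in place of $\cX$. The symbol $\E_\ell$ denotes the average over the edges at a fixed $x$. For one copy, a vertex $x$ and a signed permutation $\alpha$, define
$$T_{x,\alpha}A=\big(K_{\alpha\ell}^\dagger AK_\ell\big)_{\ell\ni x},$$
with squared norms $|A|^2$ on the domain and $\E_\ell|\cdot|^2$ on the range.

\begin{lemma}\label{onecopy}
There is a constant $\lambda<1$ such that $\|K_\ell^\dagger K_{\ell'}\|\le\lambda$ for distinct edges at $x$, and the following holds. If $\alpha$ moves some edge at $x$, then $\|T_{x,\alpha}\|^2\le\lambda$. Otherwise $T_{x,\alpha}^\dagger T_{x,\alpha}$ fixes $I$ and has norm at most $\lambda$ on traceless operators.
\end{lemma}

\begin{IEEEproof}
First, $\|K_\ell^\dagger K_{\ell'}\|^2=(1+u_\ell\cdot u_{\ell'})/2<1$. Next, $\|P_{\alpha\ell}AP_\ell\|_2$ is at most both $\|AP_\ell\|_2$ and $\|P_{\alpha\ell}A\|_2$. Since $\E_\ell P_\ell=\E_\ell P_{\alpha\ell}=I/2$, the map $T_{x,\alpha}$ is a contraction, and it preserves the norm of $A\ne0$ only if $AP_\ell=P_{\alpha\ell}A$ for all edges at $x$. By (a), these $P_\ell$ generate all matrices, so $A$ is a multiple of a unitary. Hence $\alpha$ preserves $\Tr P_\ell P_{\ell'}=1+u_\ell\cdot u_{\ell'}$. By (b), it fixes every pair of edges at $x$, and so every edge. Then $A$ is a multiple of $I$. There are finitely many pairs $(x,\alpha)$, so one $\lambda$ serves for all.
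\end{IEEEproof}

\begin{lemma}\label{localize}
For every slow $\zeta$ there is a slow $\omega$ such that, for all vectors with $\sum_x\|a_x\|^2\le1$ and $\sum_y\|b_y\|^2\le1$,
$$\sum_{\ell=(x,y)\in\cE^n}\min\big\{\omega^2,\ \|K_\ell^\dagger a_x\|^2\|L_\ell^\dagger b_y\|^2\big\}\le\zeta .$$
\end{lemma}

\begin{IEEEproof}
Put $\xi=\zeta/3$. The edges with $\|K_\ell^\dagger a_x\|^2\le\xi\|a_x\|^2$ or $\|L_\ell^\dagger b_y\|^2\le\xi\|b_y\|^2$ contribute at most $2\xi$. Remove them, and suppose $t$ edges remain at $x$. Choose $w=o(n)$ with $\lambda^w\le\xi/2$, and let $Q=2^{o(n)}$ be the size of a Hamming ball of radius $w$. With sums over these $t$ edges,
$$t\xi\le\Big\|\sum_\ell K_\ell K_\ell^\dagger\Big\|\le\max_\ell\sum_{\ell'}\|K_\ell^\dagger K_{\ell'}\|\le Q+t\lambda^w .$$
The same holds at each $y$, so the remaining graph has degrees at most $2Q/\xi$. Its edges contribute at most $\omega\sum\|a_x\|\|b_y\|\le2Q\omega/\xi$. Take $\omega=\xi^2/(2Q)$.
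\end{IEEEproof}

\begin{lemma}\label{measure}
For every slow $\zeta$ there is a slow $\eta$ with the following property. Let $M_u\ge0$ be operators on $(\C^4)^{\otimes n}$ with $\sum_uM_u\le I$ and $4^{-n}\Tr M_u\le\eta$. Then, at every $x\in\cX^n$,
$$\E_\ell\sum_u|K_\ell^\dagger M_uK_\ell|^2\le\zeta .$$
\end{lemma}

\begin{IEEEproof}
Let $\mu_u=4^{-n}\Tr M_u$. Every Pauli coefficient of $M_u$ has modulus at most $\mu_u$, and $|M_u|^2\le\mu_u$. Choose $w=o(n)$ with $\lambda^w\le\zeta/2$. Let $Q=2^{o(n)}$ count the Pauli strings acting on at most $w$ factors. By Lemma \ref{onecopy} in each factor, $\E_\ell|K_\ell^\dagger M_uK_\ell|^2\le Q\mu_u^2+\lambda^w\mu_u$. Sum over $u$ and take $\eta=\zeta/(2Q)$.
\end{IEEEproof}

The next lemma says that an operator chosen without knowledge of the other party's label acts on few of the stored qubits, up to a permutation.

\begin{lemma}\label{lowweight}
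For every slow $\zeta$ and every $w_0=o(n)$ there is $w=o(n)$ such that, for every $x\in\cX^n$, symmetry $\gamma$ and contraction $A$,
$$\E_\ell\ \max_{\ell':\,d(\ell',\gamma\ell)\le w_0}\dist\big(K_{\ell'}^\dagger AK_\ell,\ \Pi_\gamma\cW_w\big)^2\le\zeta .$$
\end{lemma}

\begin{IEEEproof}
First take $\ell'=\gamma\ell$. After removing the permutation of the factors, the map from $A$ to $(K_{\gamma\ell}^\dagger AK_\ell)_\ell$ is $\bigotimes_iT_{x_i,\alpha_i}$. Let $D$ be the set of $i$ for which $\alpha_i$ moves an edge at $x_i$, and fix an integer $t$. If $D$ has more than $t$ elements, the squared norm of the map is at most $\lambda^t$. Otherwise, the Pauli terms of $A$ that act on at most $t$ factors outside $D$ are mapped into $\cW_{2t}$, and the image of the other terms has squared norm at most $\lambda^t$. In both cases the mean squared distance from $\Pi_\gamma\cW_{2t}$ is at most $\lambda^t$.

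In general $K_{\ell'}=OK_{\gamma\ell}$, where $O$ is the tensor product of the operators $K_{\ell'_i}K_{(\gamma\ell)_i}^\dagger$ over the positions where the two edges differ. There are $Q=2^{o(n)}$ possible contractions $O$. Apply the first case to each $O^\dagger A$ and sum. It suffices to take $w=2t$ with $Q\lambda^t\le\zeta$.
\end{IEEEproof}

We also need the following classical fact, proved in Section \ref{rigidity}. For injective partial maps $f$ of $\cX^n$ and $g$ of $\cY^n$, let $\cD(f,g)$ be the set of edges $\ell=(x,y)$ such that $\ell'=(f(x),g(y))$ is defined and is an edge.

\begin{lemma}\label{rigid}
For every slow $\zeta$ there are $Q=2^{o(n)}$ and $w_0=o(n)$ with the following property. For all $f$ and $g$ there is a list of $Q$ symmetries such that all but $\zeta|\cE|^n$ edges $\ell\in\cD(f,g)$ satisfy $d(\ell',\gamma\ell)\le w_0$ for some $\gamma$ on the list.
\end{lemma}

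\subsection{A Random Matrix}

From now on $V_j$ denotes the complex conjugate of Bob's isometry. For $\theta=(j,\ell)$ with $\ell=(x,y)\in\cE^n$, put
$$p_\theta=p_j/|\cE|^n,\qquad\psi_\theta=\kappa^{-1/2}\,U_j\big(|x\rangle\langle y|\otimes K_\ell L_\ell^\dagger\big)V_j^\dagger .$$
Then $\sigma$ is the mixture of the $\psi_\theta$ with weights $p_\theta$. Write $\tau$ as a mixture of unit product vectors $\phi_z$ with weights $q_z>0$. The fidelity is the trace norm of the matrix $\big(\sqrt{p_\theta q_z}\langle\phi_z,\psi_\theta\rangle\big)$. So there is a contraction $W$ with
$$F(\sigma,\tau)=\sum_{\theta,z}W_{\theta z}\sqrt{p_\theta q_z}\,\langle\phi_z,\psi_\theta\rangle .$$
Draw $z$ according to $q$, and define $c_\theta=W_{\theta z}\sqrt{p_\theta/q_z}$ and $\Psi=\sum_\theta c_\theta\psi_\theta$. As $\phi_z$ is a matrix of rank one,
\begin{equation}\label{fid}
F(\sigma,\tau)\le\E\|\Psi\| .
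\end{equation}
Since $W$ is a contraction, any fixed vectors $e_\theta$ in a Hilbert space satisfy
\begin{equation}\label{white}
\E\Big\|\sum_\theta c_\theta e_\theta\Big\|^2\le\sum_\theta p_\theta\|e_\theta\|^2 .
\end{equation}
In particular $\E\|c\|^2\le1$. This is the only property of $c$ that we use.

\subsection{Reduction to Cells}

Given two indices $j',j''$, call each pair $(\hat x,\hat y)\in\cX^n\times\cY^n$ a \emph{cell}, and put
$$Z_{\hat x\hat y}=(\langle\hat x|\otimes I)\,U_{j'}^\dagger\Psi V_{j''}\,(|\hat y\rangle\otimes I).$$

\begin{lemma}\label{cells}
The quantity $\max_{j',j''}\E\max_{\hat x,\hat y}\|Z_{\hat x\hat y}\|$ eventually lies below every slow sequence.
\end{lemma}

We first show that this lemma completes the proof. Let $P_{jx}=U_j(|x\rangle\langle x|\otimes I)U_j^\dagger$ and
$$\mu(a)=\frac1N\sum_j\max_x\|P_{jx}a\|^2 .$$
Fix a slow $\zeta$ and take $\omega$ from Lemma \ref{localize}. For vectors $a,b$ of norm at most one, we claim that
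\begin{equation}\label{residual}
|a^\dagger\Psi b|^2\le\|c\|^2\,\nu\,\big(\zeta+\mu(a)/\omega^2\big).
\end{equation}
To see this, let $a_{jx}=(\langle x|\otimes I)U_j^\dagger a$ and define $b_{jy}$ likewise. By Cauchy--Schwarz, the left side is at most
$$\|c\|^2\kappa^{-1}\sum_j\sum_\ell\|K_\ell^\dagger a_{jx}\|^2\|L_\ell^\dagger b_{jy}\|^2 .$$
The inner sum is always at most one. It is at most $\zeta$ when $\max_x\|a_{jx}\|\le\omega$, which proves (\ref{residual}).

Now let $a,b$ be unit vectors with $a^\dagger\Psi b=\|\Psi\|$. We decompose them by a randomized form of matching pursuit \cite{MZ}. Put $s=\lceil1/(\zeta\omega^2)\rceil$, and draw uniform indices $j_1,\dots,j_s$, independent of each other and of $c$. Starting from $a^{(0)}=a$, set
$$a^{(t)}=(I-P_{j_tx})\,a^{(t-1)},$$
where $x$ maximizes $\|P_{j_tx}a^{(t-1)}\|$. Step $t$ lowers the expected squared norm by $\E\mu(a^{(t-1)})$. So for some $t<s$ the vector $a'=a^{(t)}$ has $\E\mu(a')\le1/s$. The difference $a-a'$ is a sum of fewer than $s$ vectors of norm at most one, the $u$th of which lies in the range of some $P_{j_ux}$. Construct $b'$ in the same way, and write
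$$a^\dagger\Psi b=a'^\dagger\Psi b+(a-a')^\dagger\Psi b'+(a-a')^\dagger\Psi(b-b').$$
Apply (\ref{residual}) and its counterpart for Bob to the first two terms, using $\|a-a'\|\le2$. This gives
$$\E\|\Psi\|\le3\sqrt{2\nu\zeta}+s^2\max_{j',j''}\E\max_{\hat x,\hat y}\|Z_{\hat x\hat y}\| .$$
Here $\zeta$ is an arbitrary slow sequence and $s=2^{o(n)}$. By Lemma \ref{cells} and (\ref{fid}), the fidelity eventually lies below every slow sequence, as required.

The next two subsections prove Lemma \ref{cells}.

\subsection{Light Terms}

Fix $j',j''$ and a new slow $\zeta$. Take $\omega$ from Lemma \ref{localize}, and take $\eta$ from Lemma \ref{measure} with tolerance $\zeta\omega^4$. Let $A_j^{\hat xx}$ be the $(\hat x,x)$ block of the contraction $U_{j'}^\dagger U_j$, and let $B_j^{\hat yy}$ be the $(\hat y,y)$ block of $V_{j''}^\dagger V_j$. Then
\begin{equation}\label{expand}
Z_{\hat x\hat y}=\kappa^{-1/2}\sum_\theta c_\theta\,A_j^{\hat xx}K_\ell L_\ell^\dagger(B_j^{\hat yy})^\dagger .
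\end{equation}
Call a block $A$ \emph{light} if $|A|^2\le\eta$, and \emph{heavy} otherwise. A term of (\ref{expand}) is light if either of its two blocks is light. For each $\theta$ define
$$D_\theta=\sum_{\hat x\text{ light}}\big(K_\ell^\dagger(A_j^{\hat xx})^\dagger A_j^{\hat xx}K_\ell\big)^2+\sum_{\hat y\text{ light}}\big(L_\ell^\dagger(B_j^{\hat yy})^\dagger B_j^{\hat yy}L_\ell\big)^2 ,$$
and let $R_\theta$ project onto the eigenvalues of $D_\theta$ that are at most $\omega^4$. Since $\|RMR\|^2\le\|RM^2R\|$ for Hermitian $M$ and a projector $R$, light blocks satisfy
$$\|A_j^{\hat xx}K_\ell R_\theta\|\le\omega,\qquad\|B_j^{\hat yy}L_\ell R_\theta\|\le\omega .$$
By Lemma \ref{measure},
\begin{equation}\label{cut}
\sum_\theta p_\theta\frac{\Tr(I-R_\theta)}\kappa\le\omega^{-4}\sum_\theta p_\theta\frac{\Tr D_\theta}\kappa\le2\zeta .
\end{equation}

In each light term, split $K_\ell L_\ell^\dagger$ into $K_\ell R_\theta L_\ell^\dagger$ and $K_\ell(I-R_\theta)L_\ell^\dagger$. Test the first parts against unit vectors $a,b$. For fixed $j$, the vectors $a_x=(A_j^{\hat xx})^\dagger a$ and $b_y=(B_j^{\hat yy})^\dagger b$ meet the hypothesis of Lemma \ref{localize}, and every light term has
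$$|a_x^\dagger K_\ell R_\theta L_\ell^\dagger b_y|\le\min\big\{\omega,\ \|K_\ell^\dagger a_x\|\|L_\ell^\dagger b_y\|\big\}.$$
So in every cell the sum of the first parts has operator norm at most $\|c\|\sqrt{\nu\zeta}$.

For the second parts, sum the squared Hilbert--Schmidt norms over all cells. Use (\ref{white}), the inequality $\sum_{\hat x}(A_j^{\hat xx})^\dagger A_j^{\hat xx}\le I$, and the same inequality for $B$. The expected total is at most the left side of (\ref{cut}). Writing $Y_{\hat x\hat y}$ for the sum of the remaining, heavy terms, we obtain
\begin{equation}\label{light}
\E\max_{\hat x,\hat y}\|Z_{\hat x\hat y}-Y_{\hat x\hat y}\|\le\sqrt{\nu\zeta}+\sqrt{2\zeta}.
\end{equation}

\subsection{Heavy Terms}

For fixed $j$, the numbers $|A_j^{\hat xx}|^2$ have row and column sums at most one. The heavy pairs $(x,\hat x)$ therefore form a bipartite graph with degrees at most $\Lambda=\lceil1/\eta\rceil$. By K\"onig's theorem, it splits into $\Lambda$ matchings. Split Bob's heavy pairs in the same way.

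A \emph{branch} $\beta$ consists of an index $j$ and one of its matchings on each side. There are $N\Lambda^2$ branches. A branch is \emph{active} in the cell $(\hat x,\hat y)$ if $\hat x$ and $\hat y$ are matched to the two ends of an edge $\ell_\beta=(x,y)$. This edge determines the cell. For an active branch, put
$$c_\beta=c_{(j,\ell_\beta)},\qquad\tilde K_\beta=A_j^{\hat xx}K_{\ell_\beta},\qquad\tilde L_\beta=B_j^{\hat yy}L_{\ell_\beta}.$$
Within a cell, distinct active branches have distinct pairs $(j,\ell_\beta)$. Dropping the cell from the notation and summing over active branches, we have
$$Y=\kappa^{-1/2}\sum_\beta c_\beta\tilde K_\beta\tilde L_\beta^\dagger .$$

Split a unit vector as $a=a_0+a_1$, where $a_0$ is its component on the eigenvalues of $\sum_\beta\tilde K_\beta\tilde K_\beta^\dagger$ that are at most $\zeta\kappa$. Split a unit vector $b$ likewise. By Cauchy--Schwarz, $|a_0^\dagger Yb|$ and $|a_1^\dagger Yb_0|$ are at most $\|c\|\sqrt\zeta$. Moreover $a_1=\sum_\beta\tilde K_\beta\tilde K_\beta^\dagger a_2$ with $\|a_2\|\le1/(\zeta\kappa)$, and similarly for $b_1$. Hence
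\begin{equation}\label{band}
\|Y\|\le2\|c\|\sqrt\zeta+(\zeta\kappa)^{-2}\sum_{\beta',\beta''}\|\tilde K_{\beta'}^\dagger Y\tilde L_{\beta''}\| .
\end{equation}
Fix $\beta'$ and $\beta''$, and consider the cells where both are active. There,
$$\tilde K_{\beta'}^\dagger Y\tilde L_{\beta''}=\kappa^{-1/2}\sum_\beta c_\beta G_\beta,\qquad G_\beta\triangleq(\tilde K_{\beta'}^\dagger\tilde K_\beta)(\tilde L_\beta^\dagger\tilde L_{\beta''}).$$
We show that the contractions $G_\beta$ lie close to a small space that does not depend on $\beta$.

Let $\xi$ be a slow sequence, to be chosen last. For any two branches, composing their matchings shows that their edges in common cells are related by injective partial maps $f,g$. Apply Lemma \ref{rigid} with tolerance $\xi$ to every ordered pair of branches, obtaining $Q$ and $w_0$. In each cell, choose $\gamma_0$ from the list for $(\beta'',\beta')$ so that $d(\ell_{\beta'},\gamma_0\ell_{\beta''})\le w_0$, or arbitrarily if this is impossible. We claim that for some $w=o(n)$, independent of the branches,
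\begin{equation}\label{near}
\sum_{\text{cells}}\dist\big(G_\beta,\ \Pi_{\gamma_0}\cW_w\big)^2\le6\xi\,|\cE|^n\qquad\text{for each }\beta,
\end{equation}
where the sum is over the cells in which all three branches are active.

In all but $2\xi|\cE|^n$ of these cells, the choice of $\gamma_0$ succeeds and some $\gamma_1$ on the list for $(\beta,\beta'')$ has $d(\ell_{\beta''},\gamma_1\ell_\beta)\le w_0$. Each exceptional cell contributes at most one. In the other cells, $d(\ell_{\beta'},\gamma_0\gamma_1\ell_\beta)\le2w_0$.

Now $\tilde K_{\beta'}^\dagger\tilde K_\beta=K_{\ell_{\beta'}}^\dagger AK_{\ell_\beta}$, where the contraction $A$ depends on the cell only through $\hat x$, and hence only through the end $x$ of $\ell_\beta$. Apply Lemma \ref{lowweight} with radius $2w_0$ and tolerance $\xi/Q^2$, and sum over the $Q^2$ possible products $\gamma_0\gamma_1$. This gives $w_1=o(n)$ such that
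$$\tilde K_{\beta'}^\dagger\tilde K_\beta=M_1+E_1,\qquad M_1\in\Pi_{\gamma_0\gamma_1}\cW_{w_1},\qquad\sum_{\text{cells}}|E_1|^2\le\xi|\cE|^n .$$
We take $M_1$ to be the orthogonal projection, so $|M_1|\le1$. On Bob's side, apply the lemma to $\tilde L_{\beta''}^\dagger\tilde L_\beta$ with tolerance $\xi/(Q\dim\cW_{w_1})$ and take adjoints. This gives $w_2=o(n)$ such that
$$\tilde L_\beta^\dagger\tilde L_{\beta''}=M_2+E_2,\qquad M_2\in\cW_{w_2}\Pi_{\gamma_1}^{-1},\qquad\sum_{\text{cells}}|E_2|^2\le\frac{\xi|\cE|^n}{\dim\cW_{w_1}} .$$
The permutation $\Pi_{\gamma_1}$ cancels in the product, so $M_1M_2\in\Pi_{\gamma_0}\cW_{w_1+w_2}$. By (\ref{flat}),
$$|G_\beta-M_1M_2|\le|E_1|+\|M_1\|\,|E_2|\le|E_1|+\sqrt{\dim\cW_{w_1}}\,|E_2| .$$
Squaring and summing proves (\ref{near}) with $w=w_1+w_2$.

Split each $G_\beta$ into its orthogonal projection onto $\Pi_{\gamma_0}\cW_w$ and a remainder. Bound the operator norm of the sum of the projections by (\ref{flat}), and that of the sum of the remainders by $\|M\|^2\le\kappa|M|^2$. Then apply (\ref{white}) in each cell. Each branch is active in at most $|\cE|^n$ cells, and the weights $p_j$ of all branches sum to $\Lambda^2$. Therefore
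$$\sum_{\text{cells}}\E\|\tilde K_{\beta'}^\dagger Y\tilde L_{\beta''}\|^2\le2\Lambda^2\Big(\frac{\dim\cW_w}\kappa+6\xi\Big).$$
Combining this with (\ref{light}) and (\ref{band}),
$$\E\max_{\hat x,\hat y}\|Z_{\hat x\hat y}\|\le5\sqrt{\nu\zeta}+\Big(\frac{\nu\Lambda^2}\zeta\Big)^2\Lambda\sqrt{\frac{2\dim\cW_w}\kappa+12\xi}\,.$$
None of the parameters depends on $j'$ or $j''$. Given a slow target, first choose $\zeta$ to make the first term small. The factor in front of the square root is then $2^{o(n)}$, so a suitable slow $\xi$ controls its contribution. Finally, $\dim\cW_w/\kappa=2^{-n+o(n)}$. This proves Lemma \ref{cells}, and with it (\ref{strong}).

\section{Rigidity of the Labels}\label{rigidity}

It remains to prove Lemma \ref{rigid}. A related statement for isometries on subsets of polynomial density is due to Aaronson and Nguyen \cite{AN}. Here the density is only $2^{-o(n)}$, and only adjacency is preserved.

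\begin{lemma}\label{single}
Every dense set of edges $\cD_0\subseteq\cD(f,g)$ has a dense subset on which $d(\ell',\gamma\ell)=o(n)$ for a single symmetry $\gamma$.
\end{lemma}

This implies Lemma \ref{rigid}. Indeed, apply it to the worst triple $(f,g,\cD_0)$ with $|\cD_0|\ge\zeta|\cE|^n$ at each block length. The resulting density and distance bounds hold for all such triples. Remove dense subsets from $\cD(f,g)$, one symmetry at a time, until fewer than $\zeta|\cE|^n$ edges remain. This takes $2^{o(n)}$ steps.

To prove Lemma \ref{single}, put $m=6n$. A \emph{transversal} is a set containing one position from each block. An element of $\cY^n$ is a transversal $S$ together with values on $S$. Let $\cA$ be the set of strings $x$ that lie on at least $2^{-m}|\cD_0|/2$ edges of $\cD_0$. It is dense. Let $X$ be uniform on $\cA$ and put $X'=f(X)$. Both strings have entropy $m-o(n)$, so each of their substrings has entropy within $o(n)$ of its length.

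The auxiliary random sets $J$, $S$, $T$ and $T_a$ below are independent of $X$. All entropies and conditional expectations are conditioned on them.

\subsection{Information in a Random Subset}

Let $J$ contain each position independently with probability $q$. For a random set $T$, independent of $J$, that contains each position with the same probability $p$, define
$$\Delta(T)=H(X_T|X'_J)-pH(X|X'_J).$$
Shearer's inequality \cite{CGFS} says that $\Delta(T)\ge0$. For two independent sets of this kind, submodularity gives
\begin{equation}\label{submod}
\Delta(T\cap T')+\Delta(T\cup T')\le\Delta(T)+\Delta(T').
\end{equation}

Let $S$ be a uniform transversal. For each $x\in\cA$, the transversals that give edges of $\cD_0$ form a dense set. By the bounded differences inequality \cite{McD}, the nearest such transversal $S^*$ differs from $S$ in $o(n)$ blocks on average. Thus $H(S^*,X_{S^*}|X_S)=o(n)$. Applying $g$ to $(S^*,X_{S^*})$ reveals $X'$ on a transversal that is independent of $J$. So $H(X'_J|X_S)\le5qn+o(n)$, and
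$$H(X_S|X'_J)=H(X_S)+H(X'_J|X_S)-H(X'_J)\le(1-q)n+o(n).$$
Since $H(X|X'_J)=(1-q)m+o(n)$, we have $\Delta(S)=o(n)$.

Fix $p=1/L$ for an integer $L>20$. Intersect $k$ independent transversals, and take the union of $\lceil-6^k\ln(1-p)\rceil$ independent such intersections. For fixed $k$, this set has $\Delta=o(n)$ by (\ref{submod}). Its blocks are independent, and as $k\to\infty$ its law in each block tends to that of six independent Bernoulli$(p)$ variables. Changing one position changes the entropy by at most one bit. Hence $\Delta(T)=o(n)$ when $T$ contains each position independently with probability $p$. From now on $T$ has this law. It follows that
$$I(X_T;X'_J)\ge pqm-o(n).$$

The left side vanishes at $q=0$, and its derivative in $q$ is
$$\sum_jI(X'_j;X_T|X'_{J\setminus\{j\}})\le\sum_j\big[1-H(X'_j|X_T,X'_J)\big].$$
Apply the mean value theorem on $[0,q]$ and let $q$ tend to zero slowly enough. We obtain a sequence of densities for $J$ such that $H(X'_J)=o(n)$ and
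\begin{equation}\label{info}
\sum_j\big[1-H(X'_j|X_T,X'_J)\big]\ge pm-o(n).
\end{equation}
Conditioning on a sparse set in this way is the device known as pinning \cite{Montanari}.

\subsection{Each Output Depends on One Position}

Let $\varphi(t)=1-h_2((1+t)/2)$. Its power series shows that $t^2/2\le\varphi(t)\le t^2$, with equality on the right only at $0$ and $\pm1$. For any random variable $W$, subadditivity gives
\begin{equation}\label{predict}
\sum_j\E\varphi\big(\E[X'_j|W]\big)\le m-H(X'|W)=I(X';W)+o(n).
\end{equation}

Define the vector $M(T)=\E[X'|X_T,X'_J]$. Partition the positions into $T_1,\dots,T_L$ by independent uniform choices, and put $W_a=(X_{T_a},X'_J)$. For $a\ne b$ we have $I(W_a;W_b)=o(n)$. Let $X''$ be a fresh sample from the law of $X'$ given $W_a$. Then $I(X'';W_b)=o(n)$, and (\ref{predict}) applied to $X''$ gives
$$\E\langle M(T_a),M(T_b)\rangle=\E\big\langle\E[X''|W_b],M(T_b)\big\rangle=o(n).$$
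Consequently,
$$\E\Big\|X'-\sum_aM(T_a)\Big\|^2=m-\sum_{a,j}\E M_j(T_a)^2+o(n).$$
By (\ref{info}), $\sum_{a,j}\E\varphi(M_j(T_a))\ge m-o(n)$. So the left side above is $o(n)$, and so is $\sum_{a,j}\E[M_j(T_a)^2-\varphi(M_j(T_a))]$.

Let $j$ be uniform, and let $\hat M_j$ be $M_j$ rounded to the nearest of $0,\pm1$. With probability $1-o(1)$, each $M_j(T_a)$ is within $o(1)$ of $\hat M_j(T_a)$. Also $\hat M_j(T_a)\in\{0,X'_j\}$, because the conditional probability of the wrong sign is $(1-|M_j|)/2$. These $L$ rounded values sum to $X'_j$, so exactly one of them is nonzero.

Fix $(X,J,j)$ and regard $D(T)=|\hat M_j(T)|$ as a Boolean function of $T$. For all triples outside a set of probability $o(1)$,
$$\E D(T)=p+o(1),\qquad\E D(T_1)D(T_2)=o(1).$$
We now argue as in \cite{ADFS}. Put $r=p/(1-p)$, and let $\epsilon$ be the weight of $D$ above level one in the $p$-biased Fourier expansion. Then
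$$\E D(T_1)D(T_2)=\sum_U\hat D(U)^2(-r)^{|U|}\ge(\E D)^2-r\operatorname{Var}D+(r-r^3)\epsilon=(r-r^3)\epsilon+o(1),$$
so $\epsilon=o(1)$.

The Friedgut--Kalai--Naor theorem for the biased cube \cite{FKN,JOW} states the following. For fixed $p$, a Boolean function with weight $\epsilon$ above level one differs from some Boolean function of one coordinate with a probability that tends to zero with $\epsilon$, uniformly in the dimension. Our function has mean close to $p<1/2$. So there is a position $i=i(X,J,j)$ such that, with overall probability $1-o(1)$,
\begin{equation}\label{dictator}
M_j(T)=X'_j\,\mathbf 1\{i\in T\}+o(1).
\end{equation}

\subsection{A Fixed Permutation}

The position $i$ may still depend on $X$. To remove this dependence, we first show that the bit there is usually almost unbiased. For $k\notin T$, let $b_k=\E[X_k|X_T,X'_J]$. Subadditivity gives
$$\E\sum_{k\notin T}\varphi(b_k)\le(1-p)m-H(X|X_T,X'_J)=o(n).$$
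Let $B=B(X,J)$ be the set of positions $k$ with $\Pr_T\{k\notin T,\ |b_k|>p\}>p$. Then $\E|B|=o(n)$.

We claim that $\Pr\{i\in B\}=o(1)$. Take an independent copy $T_0$ of $T$ and put $T'=(T\setminus B)\cup(T_0\cap B)$. Given $(X,J)$, this set has the same law as $T$, so (\ref{dictator}) holds for it too. Both $\hat M_j(T)$ and $\hat M_j(T')$ can be computed from $W=(X_T,X'_J,B,X_B)$, which has entropy at most $pm+o(n)$. Predict $X'_j$ by the first of these two values that is nonzero, and abstain if both vanish. The prediction is wrong with probability $o(1)$ and right with probability $p+p(1-p)\Pr\{i\in B\}+o(1)$. Hence
$$(1-p)m-o(n)\le H(X'|W)\le m\big(1-p-p(1-p)\Pr\{i\in B\}\big)+o(n),$$
which proves the claim.

With probability at least $1-2p-o(1)$, we therefore have
$$i\notin T,\qquad|b_i|\le p,\qquad|M_j(T)|\le p,\qquad|M_j(T\cup\{i\})|\ge1-p .$$
The last bound follows from (\ref{dictator}), since adding $i$ to $T$ changes probabilities by a constant factor. Write $M_j(T\cup\{i\})=\alpha+\beta X_i$, so that $M_j(T)=\alpha+\beta b_i$. The four conditions give $|\alpha|\le2p$ and $|\beta|\ge1-3p$. Thus
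\begin{equation}\label{corr}
\big|\E[X'_jX_i\,|\,X_T,X'_J]\big|=|\alpha b_i+\beta|\ge1-4p ,
\end{equation}
where the position $i$ is held fixed in the expectation.

Whether some position satisfies (\ref{corr}) for a given $j$ depends only on $(T,J,X_T,X'_J)$. Given these variables, $X$ is uniform on a set $\cA_1$, which has at least $2^{(1-2p)m}$ elements with probability $1-o(1)$. Fix their values so that $\cA_1$ is this large and all but $3pm$ indices $j$ have such a position. We obtain fixed positions $i(j)$ and signs $s_j$ for which the expected number of $j$ with $X'_j\ne s_jX_{i(j)}$ is at most $5pm$. On at least half of $\cA_1$, this number is at most $10pm$.

Since $f$ is injective, the range of $i(\cdot)$ has at least $(1-2p-h_2(10p))m-1$ elements. Changing at most $(2p+h_2(10p))m+1$ values turns $i(\cdot)$ into a permutation. Now let $p$ tend to zero slowly enough. We conclude that on a dense set $\cA'\subseteq\cA$, the map $f$ agrees, in all but $o(n)$ positions, with one signed permutation $x\mapsto(s_jx_{i(j)})_j$.

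\subsection{Preservation of Blocks}

The edges of $\cD_0$ that meet $\cA'$ form a dense set. Delete those whose end in $\cY^n$ has less than half the average degree in this set. What remains is a dense set $\cD_1$ in which each $y$ that occurs has $2^{5n-o(n)}$ neighbors.

Let $S$ and $S'$ be the transversals of such a $y$ and of $g(y)$. The neighbors $x$ are fixed on $S$. They are also within $o(n)$ of a fixed string on $i(S')$, because $f(x)$ is fixed on $S'$. Counting them gives
\begin{equation}\label{trans}
|i(S')\setminus S|=o(n).
\end{equation}
Hence $S$ meets all but $o(n)$ of the images of the $n$ blocks under $i(\cdot)$, and this holds for a dense set of transversals $S$. By the bounded differences inequality, a uniform transversal misses $o(n)$ of these images on average. But a set of six positions that is not a block is missed with probability at least $6^{-6}$. So all but $o(n)$ blocks are mapped onto blocks.

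Redefine $i(\cdot)$ on the exceptional blocks to obtain a symmetry $\gamma$. An edge is determined by its string and its transversal. The agreement on $\cA'$ and (\ref{trans}) therefore give $d(\ell',\gamma\ell)=o(n)$ on $\cD_1$. This proves Lemma \ref{single}.

\section{Entropy Cost}

The lower bound in (\ref{rates}) follows from (\ref{strong}) by soft covering, in which a mixture is replaced by a random sample of its terms. The method is due to Wyner \cite{Wyner} and to Han and Verd\'u \cite{HV}, and it was applied to unitary noise in \cite{GPW}. We need a version for outputs with no product structure.

Suppose a disentangling sequence has $S(\sigma)-nS(\rho)\le nR$ for infinitely many $n$, and let $R<R'<1+\delta$. Put $r=|\cE|^n$. Each of the $N$ states in the mixture $\sigma$ is a projector of rank $r$ divided by $r$, so $\sigma\le I/r$. When an eigenvalue $t$ of $\sigma$ is drawn with probability $t$, the variable $-\log(rt)$ is nonnegative and has mean at most $nR$. Let $P$ project onto the eigenvalues that are at least $2^{-nR'}/r$. Then
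$$\Tr P\le r2^{nR'},\qquad\Tr P\sigma\ge1-R/R' .$$

Draw $N'=\lfloor2^{(1+\delta)n}\rfloor$ indices independently according to $p_j$, and let $\hat\sigma$ be the output of the noise map that uses them with equal weights. Then $\E\|\hat\sigma-\sigma\|_2^2\le1/(N'r)$. So for some sample,
$$\|P(\hat\sigma-\sigma)P\|_1\le\sqrt{2^{nR'}/N'}=o(1).$$
For positive operators with $\Tr B\le1$, the Powers--St\o rmer inequality gives
$$|F(A,B)-F(A',B)|\le\|\sqrt A-\sqrt{A'}\|_2\le\|A-A'\|_1^{1/2}.$$
Let $\tau$ be separable with $\|\sigma-\tau\|_1=o(1)$. Since $\sigma\ge P\sigma P$,
$$F(\hat\sigma,\tau)\ge F(\hat\sigma,\sigma)-o(1)\ge F(P\hat\sigma P,P\sigma P)-o(1)\ge1-R/R'-o(1).$$
This contradicts (\ref{strong}) and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{GPW} B. Groisman, S. Popescu, and A. Winter, ``Quantum, classical, and total amount of correlations in a quantum state,'' \emph{Phys. Rev. A}, vol. 72, 032317, 2005.

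\bibitem{Horodecki} M. Horodecki, P. Horodecki, R. Horodecki, J. Oppenheim, A. Sen(De), U. Sen, and B. Synak-Radtke, ``Local versus nonlocal information in quantum-information theory: Formalism and phenomena,'' \emph{Phys. Rev. A}, vol. 71, 062307, 2005.

\bibitem{BM} M. Berta and C. Majenz, ``Disentanglement cost of quantum states,'' \emph{Phys. Rev. Lett.}, vol. 121, 190503, 2018.

\bibitem{AHJ} A. Anshu, M.-H. Hsieh, and R. Jain, ``Quantifying resources in general resource theory with catalysts,'' \emph{Phys. Rev. Lett.}, vol. 121, 190504, 2018.

\bibitem{ADJ} A. Anshu, V. K. Devabathini, and R. Jain, ``Quantum communication using coherent rejection sampling,'' \emph{Phys. Rev. Lett.}, vol. 119, 120506, 2017.

\bibitem{KI} M. Koashi and N. Imoto, ``Operations that do not disturb partially known quantum states,'' \emph{Phys. Rev. A}, vol. 66, 022318, 2002.

\bibitem{WSM} E. Wakakuwa, A. Soeda, and M. Murao, ``Markovianizing cost of tripartite quantum states,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

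\bibitem{HHHH} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, ``Quantum entanglement,'' \emph{Rev. Mod. Phys.}, vol. 81, 2009.

\bibitem{BCCRR} M. Berta, M. Christandl, R. Colbeck, J. M. Renes, and R. Renner, ``The uncertainty principle in the presence of quantum memory,'' \emph{Nature Physics}, vol. 6, 2010.

\bibitem{AF} R. Alicki and M. Fannes, ``Continuity of quantum conditional information,'' \emph{J. Phys. A}, vol. 37, 2004.

\bibitem{MZ} S. Mallat and Z. Zhang, ``Matching pursuits with time-frequency dictionaries,'' \emph{IEEE Trans. Signal Process.}, vol. 41, 1993.

\bibitem{AN} S. Aaronson and H. Nguyen, ``Near invariance of the hypercube,'' arXiv:1409.7447, 2014.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 43, 1986.

\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989.

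\bibitem{Montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.

\bibitem{ADFS} N. Alon, I. Dinur, E. Friedgut, and B. Sudakov, ``Graph products, Fourier analysis and spectral techniques,'' \emph{Geom. Funct. Anal.}, vol. 14, 2004.

\bibitem{FKN} E. Friedgut, G. Kalai, and A. Naor, ``Boolean functions whose Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl. Math.}, vol. 29, 2002.

\bibitem{JOW} J. Jendrej, K. Oleszkiewicz, and J. O. Wojtaszczyk, ``On some extensions of the FKN theorem,'' \emph{Theory of Computing}, vol. 11, 2015.

\bibitem{Wyner} A. D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.

\bibitem{HV} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.

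\end{thebibliography}

\end{document}
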